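# Suppression of blow-up by stirring in the three-dimensional Euler and Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one smooth body force, chosen knowing only a bound on the initial velocity, prevents blow-up in the Euler and Navier–Stokes equations on $\mathbb T^3$. The force acts only on the twelve lowest Fourier modes, and the equations are otherwise unmodified. More generally, a suitable such force makes the solution map approximate any prescribed continuous map on a compact set of data. We also answer a question of Flandoli, Hofmanová, Luo and Nilssen on regularization by a deterministic transport term.

## 1. Introduction

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. Let $H^\gamma$ be the space of real, divergence-free, mean-zero vector fields with norm $\|u\|_\gamma^2=\sum_q|q|^{2\gamma}|\hat u(q)|^2$, and let $H^\infty=\bigcap_\gamma H^\gamma$. With $P$ the Leray projection and $B(u,w)=P(u\cdot\nabla w)$, we consider
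$$\partial_tu+B(u,u)=\nu\Delta u+h+f,\qquad u(0)=u_0,\qquad \nu\ge0. \tag{1}$$
Here $h\in\mathcal H:=C([0,\infty);H^\infty)$ is a given force, possibly zero. The stirring force $f$ takes values in the twelve-dimensional space
$$E=\operatorname{span}\{a\cos x_j,\ a\sin x_j:\ j=1,2,3,\ a\in\mathbb R^3,\ a_j=0\}.$$

Feng, Hu, Xu and Zhang [12], building on [11, 17, 20], suppress blow-up in a semilinear heat equation by adding a strong mixing or shear flow. The flow makes the linear evolution contract before the nonlinearity has time to act. A bootstrap argument then gives global existence.

We ask whether this idea works for the fluid itself: *can one force prevent blow-up for all data in a given ball?* There are two obstacles. A stirring flow $U$ acts on the remaining velocity $w$ through
$$L_Uw=B(U,w)+B(w,U),$$
so it stretches $w$ as well as transporting it. Moreover, when $\nu=0$ there is no dissipation to enhance. For the Euler equations there is blow-up to suppress: the preprint [5] constructs it from smooth data on $\mathbb T^3$. We do not use that result.

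### Previous results

Known regularization results add to the equation a term that depends on the unknown.

* Fast rotation gives global regularity when $\nu>0$ (Babin, Mahalov and Nicolaenko [6]).
* Flandoli and Luo [14] obtained global solutions with high probability by adding transport noise to the vorticity equation. They explain that their method fails if the noise also stretches vorticity.
* Flandoli, Hofmanová, Luo and Nilssen [13] replaced this noise by a deterministic field. Their result holds on a finite time interval and outside a set of data of small measure. They ask whether one field can work for every datum in a ball.
* Agresti [3] proved global regularity with high probability for transport noise in the velocity equation. Agresti, Butori and Luongo [4] allow stretching by the noise, under logarithmic hyperdissipation. Jiao and Romito [18] delay blow-up, also for Euler, by pseudo-transport noise.

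For (1) itself, approximate controllability by finitely many modes is due to Agrachev and Sarychev [1] in two dimensions. In three dimensions it is due to Shirikyan [23] for $\nu>0$ and Nersisyan [21] for $\nu=0$. In these theorems the force depends on the initial datum.

### New results

**Theorem 1 (suppression of blow-up).**

(i) *Let $\nu>0$, $h=0$, $\gamma>1/2$ and $R,T,\varepsilon>0$. There is $f\in C_c^\infty((0,T);E)$ such that for every $\|u_0\|_\gamma\le R$ the solution of (1) is global, is smooth for $t>0$, and satisfies*
$$\|u(t)\|_3\le\varepsilon e^{-\nu(t-T)/2}\qquad(t\ge T).$$

(ii) *Let $\nu\ge0$, $h\in\mathcal H$, $\gamma>3$ and $R>0$. There is $f\in C^\infty([0,\infty);E)$ such that for every $\|u_0\|_\gamma\le R$ the solution of (1) is global in $H^\gamma$. It is smooth if $u_0$ and $h$ are smooth.*

This is a consequence of the following statement.

**Theorem 2 (one force controls all data at once).** *Let $\nu\ge0$, $h\in\mathcal H$, and let $s\ge3$ be an integer. Let $K\subset H^s$ be compact, $\Psi:K\to H^s$ continuous, and $T,\varepsilon>0$. There is $f\in C_c^\infty((0,T);E)$ such that for every $u_0\in K$ the solution of (1) exists in $C([0,T];H^s)$ and*
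$$\|u(T)-\Psi(u_0)\|_s<\varepsilon .$$

Classical approximate controllability is the case in which $K$ is one point. Theorem 2 is false for every Galerkin truncation of (1), because there the force does not affect the evolution of phase volume.

Our last theorem answers the question of [13], globally in time.

**Theorem 3.** *Let $\nu,R,T>0$. There is a divergence-free $v\in C_c^\infty((0,T)\times\mathbb T^3;\mathbb R^3)$ such that*
$$\partial_t\xi+u\cdot\nabla\xi-\xi\cdot\nabla u=\nu\Delta\xi+P(v\cdot\nabla\xi),\qquad \xi=\operatorname{curl}u, \tag{2}$$
*has a global strong solution for every $\xi_0\in H^0$ with $\|\xi_0\|_0\le R$.*

We give no quantitative bound on $f$ or $v$. In Theorem 1(ii) we do not claim that $f$ stays bounded as $t\to\infty$.

### Method

A strong shear flow $U$, applied for a short time, acts on all solutions by the same linear map $e^{-L_U}$. We build a contraction from these maps in three steps.

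1. An explicit sum of commutators of the $L_U$ is a skew-adjoint Fourier multiplier. These multipliers rotate the phases of all Fourier modes independently.
2. Averaging over the phases isolates single matrix entries of the stretching term.
3. These entries let us damp a chosen mode at the price of amplifying another. We send the amplified mode to infinite frequency, where a compact set of data has vanishing amplitude.

Several tools are borrowed. The short-time scaling and saturation in Section 3 follow [1, 16, 22]. Averaging over phases comes from bilinear quantum control [10]. The Lie algebra generated by linearized Euler operators was studied for two-dimensional Galerkin systems in [8]. Finite-dimensional analogues of Theorem 2 appear in [2].

## 2. Preliminaries

Fix $\nu\ge0$ and an integer $s\ge3$. Write $\Phi_t^g$ for the solution map of (1) with total force $g$. We use four classical facts; see [19] for the first two, [7] for the third and [15] for the last.

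**(F1)** $\|B(u,w)\|_s\le C\|u\|_s\|w\|_{s+1}$ and $|\langle B(u,w),w\rangle_s|\le C\|u\|_s\|w\|_s^2$.

**(F2)** For $u_0\in H^s$ and $g\in L^1_{\rm loc}([0,\infty);H^s)$ there is a unique maximal solution, continuous in $H^s$. It continues, and keeps any higher regularity of the data, while its $H^s$ norm is bounded. The map $(u_0,g)\mapsto\Phi_t^gu_0$ has open domain in $H^s\times L^1(0,t;H^s)$ and is continuous into $H^s$.

**(F3)** $\Phi_t^g$ is injective. For $\nu=0$ this is reversibility. For $\nu>0$ it is backward uniqueness, since the difference $w$ of two solutions satisfies $\|\partial_tw-\nu\Delta w\|_0\le C\|w\|_1$.

**(F4)** Let $\nu>0$ and $g=0$. For $\gamma>1/2$, the solutions starting in a ball of $H^\gamma$ exist on a common time interval. At each positive time in that interval they form a bounded subset of every $H^m$. Data small in $H^{1/2}$ give global solutions.

Let $\mathcal A$ be the space of linear maps $A:H^\infty\to H^\infty$ such that, for every integer $m\ge1$,
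$$\|Aw\|_{m-1}\le C_m\|w\|_m,\qquad |\langle Aw,w\rangle_m|\le C_m\|w\|_m^2. \tag{3}$$
By Galerkin approximation, such an $A$ generates a strongly continuous group on each of these spaces $H^m$, with $\|e^{tA}\|\le e^{C_m|t|}$.

Call $A:H^\infty\to H^\infty$ a *transport operator* if it is the restriction of $U\cdot\nabla+Z$, where $U$ is a smooth real vector field and $Z$ is a matrix pseudodifferential operator of order zero. Transport operators belong to $\mathcal A$. They are closed under commutators, because their first-order parts are scalar. For $U\in H^\infty$, the fields $U\cdot\nabla w$ and $w\cdot\nabla U$ have the same divergence. Hence
$$L_Uw=U\cdot\nabla w+(2P-I)(w\cdot\nabla U),$$
and $L_U$ is a transport operator.

The next lemma says that, over short times, fast linear dynamics dominate the nonlinearity.

**Lemma 4.** *Let $A\in\mathcal A$, $\chi\in C[0,1]$ and $g\in H^\infty$. Let $w\in C([0,1];H^s)$ solve $\partial_\tau w=\chi Aw+g$. Suppose that $\delta_j\downarrow0$, that $U_j\to0$ in $C([0,1];H^{s+1})$, and that $g_j\to g$ in $C([0,1];H^s)$. Let $w_j\in C([0,\tau_j];H^s)$, with $\tau_j\le1$, solve*
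$$\partial_\tau w_j=\chi Aw_j+g_j-L_{U_j}w_j+\delta_j\big(\nu\Delta w_j-B(w_j,w_j)\big).$$
*If $w_j(0)\to w(0)$ in $H^s$, then $\sup_{[0,\tau_j]}\|w_j-w\|_s\to0$.*

*Proof.* Put $C_*=C_s\|\chi\|_\infty$ and fix $\eta>0$. Let $z$ solve the limit equation with $z(0)\in H^\infty$ and $\|z(0)-w(0)\|_s\le\eta$. Then $\|z-w\|_s\le e^{C_*}\eta$ on $[0,1]$. The difference $r=w_j-z$ solves the linear equation
$$\partial_\tau r=\chi Ar+\delta_j\nu\Delta r-\delta_jB(w_j,r)-\delta_jB(r,z)-L_{U_j}r+\rho_j,$$
where
$$\rho_j=g_j-g-L_{U_j}z+\delta_j(\nu\Delta z-B(z,z))\to0\quad\text{in }C([0,1];H^s).$$
The energy estimate for this linear equation, using (3) and (F1), gives
$$\|r(\tau)\|_s\le(\eta+o(1))\exp\Big(C_*+o(1)+C\delta_j\int_0^\tau\|w_j\|_s\Big).$$
As long as $\|w_j\|_s\le\delta_j^{-1/2}$, the right side is at most $e^{C_*}\eta+o(1)$. This bounds $w_j$ independently of $j$. By continuity, for large $j$ the assumption therefore holds on all of $[0,\tau_j]$. Thus $\limsup_j\sup_\tau\|w_j-w\|_s\le2e^{C_*}\eta$, and $\eta$ is arbitrary. ∎

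In the applications, this bound and the continuation criterion show that $w_j$ exists on all of $[0,1]$ for large $j$. Since the data may vary with $j$, the convergence is uniform on compact sets of data.

### Shear flows in Fourier variables

For $q\in\mathbb Z^3\setminus\{0\}$ let $e_q=e^{iq\cdot x}$, and let $P_q$ be the orthogonal projection onto $q^\perp$. Dot products are extended complex-bilinearly. Put
$$V_q=\{b\in\mathbb C^3:b\cdot q=0\},\qquad X_q=X_{-q}=\{\operatorname{Re}(be_q):b\in V_q\}.$$
Each $U\in X_q$ is a shear flow, and $B(U,U)=0$. For $a\in V_k$ and $b\in V_r$,
$$L_{ae_k}(be_r)=iP_{r+k}\big[(a\cdot r)b+(b\cdot k)a\big]e_{r+k}. \tag{4}$$
This is zero if $r$ is parallel to $k$.

Now let $k,q$ be nonparallel. Let $n$ be a unit normal to both, and let $p=P_kq$. For $r\in q+\mathbb Zk$ set
$$d_r=P_rk,\qquad\lambda_r=1-|k|^2/|r|^2.$$
Then $n,d_r$ is an orthogonal basis of $V_r$, and $k\cdot d_r=|d_r|^2=|k|^2|p|^2/|r|^2$. For $a\in V_k$ and $\sigma=\pm1$,
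$$\begin{aligned}
L_{ae_{\sigma k}}(ne_r)&=i(a\cdot p)\,n\,e_{r+\sigma k},\\
L_{ae_{\sigma k}}(d_re_r)&=i\big[(a\cdot p)\lambda_r\,d_{r+\sigma k}+\sigma(a\cdot n)|d_r|^2\,n\big]e_{r+\sigma k}.
\end{aligned} \tag{5}$$
To check this, insert $a\cdot r=a\cdot p$ and $a=(a\cdot p)p/|p|^2+(a\cdot n)n$ into (4), and use
$$d_r+\sigma\frac{|k|^2}{|r|^2}\,p=\lambda_rk+\frac{\sigma|k|^2-k\cdot r}{|r|^2}\,(r+\sigma k).$$

## 3. Attainable maps

A continuous map $\Psi:H^s\to H^s$ is *attainable* if the following holds. For every $h\in\mathcal H$, compact $K\subset H^s$ and $\varepsilon>0$, there are $t\in(0,\varepsilon)$ and a control $f\in L^\infty(0,t;E)$ such that $\Phi_t^{h+f}$ is defined on $K$ and
$$\sup_{u\in K}\|\Phi_t^{h+f}u-\Psi(u)\|_s<\varepsilon.$$
Let $\mathcal S$ be the set of attainable maps.

**Lemma 5.**

(a) *$\mathcal S$ is closed under composition and under limits that are uniform on compact sets.*

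(b) *Let $F_\delta,G_\delta\in\mathcal S$. Suppose that, for every $h$ and every compact $K$, the map $G_\delta\circ\Phi^h_\delta\circ F_\delta$ is defined on $K$ for small $\delta$ and converges uniformly there to $\Psi$ as $\delta\to0$. Then $\Psi\in\mathcal S$.*

*Proof.* Closure under limits is immediate. Suppose that $F\in\mathcal S$ and that $\Phi_t^{h+f}$ is defined on $F(K)$. Run a control that approximates $F$ on $K$ in time $t'$, and then run $f$. Let both $t'$ and the first error tend to zero. Since $h(t'+\cdot)\to h$ in $L^1(0,t;H^s)$, (F2) and compactness show that the resulting maps converge to $\Phi_t^{h+f}\circ F$ uniformly on $K$. This proves (a).

For (b), fix a small $\delta$. Use the zero control on $[0,\delta]$. Follow it by a control that approximates $G_\delta$ on $\Phi_\delta^hF_\delta(K)$, with background force $h(\delta+\cdot)$. Then prefix a control for $F_\delta$ as above. ∎

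We apply Lemma 4 with $t=\delta\tau$ and $\chi=1$. As $\delta\to0$,
$$\Phi_\delta^{h+\eta/\delta}w\to w+\eta\qquad(\eta\in E), \tag{6}$$
$$\Phi_\delta^h(w+\delta^{-1/2}\zeta)-\delta^{-1/2}\zeta\to w-B(\zeta,\zeta)\qquad(\zeta\in H^\infty), \tag{7}$$
$$\Phi_\delta^h(w+\delta^{-1}U)-\delta^{-1}e^{-\nu|k|^2\delta}U\to e^{-L_U}w\qquad(U\in X_k). \tag{8}$$
The substitutions are as follows.

| Limit | Unknown | $A$ | $U_j$ | $g_j$ |
|---|---|---|---|---|
| (6) | $u$ | $0$ | $0$ | $\eta+\delta h$ |
| (7) | $u-\delta^{-1/2}\zeta$ | $0$ | $\delta^{1/2}\zeta$ | $-B(\zeta,\zeta)+\delta^{1/2}\nu\Delta\zeta+\delta h$ |
| (8) | $u-\delta^{-1}e^{\nu t\Delta}U$ | $-L_U$ | $e^{\nu t\Delta}U-U$ | $\delta h$ |

The limits are uniform for $w$ in compact subsets of $H^s$. The limit (7) is also uniform for $\zeta$ in bounded subsets of a finite-dimensional subspace of $H^\infty$.

**Proposition 6.** *Every translation $u\mapsto u+\eta$, with $\eta\in H^s$, is attainable.*

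*Proof.* Let $\mathcal T$ be the set of $\eta\in H^\infty$ such that translation by $t\eta$ is attainable for all real $t$. It is a vector space, and it contains $E$ by (6).

Let $\zeta\in\mathcal T\cap X_k$ and $\zeta'\in\mathcal T\cap X_r$. Then $B(t\zeta+\zeta',t\zeta+\zeta')=tL_\zeta\zeta'$. Hence $L_\zeta\zeta'\in\mathcal T$ by (7) and Lemma 5(b). Put $W_k=\{a\in V_k:ae_k\in\mathcal T+i\mathcal T\}$. By bilinearity and (4),
$$a\in W_k,\ b\in W_r\quad\Longrightarrow\quad P_{r+k}[(a\cdot r)b+(b\cdot k)a]\in W_{r+k}. \tag{9}$$

Call $k$ *full* if $W_k=V_k$. The six unit lattice vectors are full. If $k,q$ are full and nonparallel, then (5) with $a=p$ shows that $k\times q\in W_{q+k}$. It also shows that $q+k$ is full when $|q|\ne|k|$.

In particular, $(0,0,1)\in W_{(1,1,0)}$. Apply (9) with $r=(1,1,0)$, $k=b=(0,0,1)$ and $a=(1,\mp1,0)$. It follows that $W_{(1,1,1)}$ contains the projections of $(1,-1,0)$ and $(1,1,2)$, which are independent. Thus $(1,1,1)$ is full. The same argument applies to all $(\pm1,\pm1,\pm1)$.

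If $q$ is full and is not on a coordinate axis, then its six nearest neighbours are full. This gives, in turn, all lattice points in the open octants, those with exactly one zero coordinate, and the nonzero points on the axes. So $\mathcal T$ is dense in $H^s$, and Lemma 5(a) finishes the proof. ∎

## 4. Shear flows generate damping

Define
$$\mathfrak g=\{A\in\mathcal A:\ e^{tA}\in\mathcal S\text{ for all }t\in\mathbb R\}.$$
By (8), Proposition 6 and Lemma 5(b),
$$L_U\in\mathfrak g\qquad\text{for all }k\ne0\text{ and }U\in X_k. \tag{10}$$

**Lemma 7.**

(a) *$\mathfrak g$ is a real vector space.*

(b) *If $A_1,A_2\in\mathfrak g$ are transport operators, then $[A_1,A_2]\in\mathfrak g$.*

(c) *Let $A_j\in\mathfrak g$ satisfy (3) with constants independent of $j$, and let $A\in\mathcal A$. If $A_jw\to Aw$ in $H^s$ for every $w\in H^\infty$, then $A\in\mathfrak g$.*

*Proof.* Uniformly bounded linear maps that converge strongly converge uniformly on compact sets. So it suffices to prove strong convergence with uniform bounds.

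We first record a product formula. Let $A\in\mathcal A$, and suppose that linear maps $F_\theta$ satisfy, for small $\theta>0$,
$$\|F_\theta w\|_s\le(1+C\theta)\|w\|_s,\qquad\|F_\theta w-w-\theta Aw\|_s\le C\theta^{3/2}\|w\|_{s+3}. \tag{11}$$
Then $F_{t/N}^N\to e^{tA}$ strongly on $H^s$ for $t>0$. On $H^{s+3}$ this follows from
$$F_{t/N}^N-e^{tA}=\sum_{j=0}^{N-1}F_{t/N}^{N-1-j}\big(F_{t/N}-e^{tA/N}\big)e^{jtA/N},$$
and it extends to $H^s$ by density. Taking $F_\theta=e^{\theta A_1}e^{\theta A_2}$ proves (a).

For (b), take
$$F_\theta=e^{\rho A_1}e^{\rho A_2}e^{-\rho A_1}e^{-\rho A_2},\qquad\rho=\sqrt\theta.$$
Taylor expansion gives the second bound in (11), with $A=[A_1,A_2]$.

For the first bound, let $\Lambda$ be the multiplier $|q|^s$, set equal to $1$ at $q=0$. Put $\tilde A_i=\Lambda A_i\Lambda^{-1}$ and $S_i=\tilde A_i+\tilde A_i^*$, as pseudodifferential operators on all vector fields. Each $\tilde A_i$ has the form $U_i\cdot\nabla$ plus an operator of order zero. Therefore $S_i$ and $[S_i,\tilde A_j]$ have order zero.

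Set $Q_i(w)=\langle S_i\Lambda w,\Lambda w\rangle_0$. Along the flow of $\pm A_j$,
$$\frac d{dt}\|w\|_s^2=\pm Q_j(w),\qquad
\frac d{dt}Q_i(w)=\pm\big\langle([S_i,\tilde A_j]+S_jS_i)\Lambda w,\Lambda w\big\rangle_0=O(\|w\|_s^2).$$
Integrating over the four legs gives
$$\|F_\theta w\|_s^2=\|w\|_s^2+\rho\,(Q_1+Q_2-Q_1-Q_2)(w)+O(\rho^2)\|w\|_s^2.$$
This proves (11). Negative times are obtained by exchanging $A_1$ and $A_2$.

For (c), apply dominated convergence, with $w\in H^\infty$, to
$$e^{tA_j}w-e^{tA}w=\int_0^te^{(t-\tau)A_j}(A_j-A)e^{\tau A}w\,d\tau.\qquad∎$$

### Step 1: independent phase rotations

**Lemma 8.** *For each $k\ne0$, the space $\mathfrak g$ contains the Fourier multiplier $M_k$ with symbol*
$$M_k(q)=i\mu(k,q)\,P_qk\otimes P_qk,\qquad\mu(k,q)=\frac{(|q|^2-|k|^2)(q\cdot k)}{|q-k|^2|q+k|^2},$$
*where $M_k(\pm k)=0$.*

*Proof.* Let $a$ run over a real orthonormal basis of $k^\perp$, and define
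$$M_k=\frac12\sum_a[L_{a\cos(k\cdot x)},L_{a\sin(k\cdot x)}]=\frac i4\sum_a[L_{ae_k},L_{ae_{-k}}].$$
It belongs to $\mathfrak g$ by (10) and Lemma 7. It preserves each frequency, and it vanishes on frequencies parallel to $k$.

For other $q$ we use (5). On $ne_q$, both orders of composition give $-(a\cdot p)^2ne_q$, so the commutator vanishes. On $d_qe_q$ we get
$$[L_{ae_k},L_{ae_{-k}}](d_qe_q)=\big[(a\cdot p)^2\lambda_q(\lambda_{q+k}-\lambda_{q-k})\,d_q+c\,(a\cdot p)(a\cdot n)\,n\big]e_q,$$
with $c$ independent of $a$. Now $\sum_a(a\cdot p)^2=|p|^2$, while $\sum_a(a\cdot p)(a\cdot n)=p\cdot n=0$. Finally,
$$|p|^2\lambda_q(\lambda_{q+k}-\lambda_{q-k})=\frac{4|p|^2|k|^2\lambda_q\,(q\cdot k)}{|q-k|^2|q+k|^2}=4\mu(k,q)|d_q|^2 .\qquad∎$$

**Proposition 9.** *Let $S(q)$, for $q\ne0$, be any real symmetric $3\times3$ matrices with $S(q)q=0$ and $S(-q)=-S(q)$. Then the Fourier multiplier with symbol $e^{iS(q)}$ is attainable.*

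*Proof.* Let $F$ contain one point from each pair $\pm q$ with $0<|q|\le N$. We claim that the families
$$\big(\mu(k,q)\,P_qk\otimes P_qk\big)_{q\in F},\qquad k\in\mathbb Z^3,\ |k|>N,$$
span the space of all families $(S_q)_{q\in F}$ of real symmetric matrices with $S_qq=0$.

Suppose that $(S_q)$ is orthogonal to all of them. Then
$$\sum_{q\in F}\mu(k,q)\,k\cdot S_qk=0$$
for all but finitely many $k\in\mathbb Z^3$. After clearing denominators this is a polynomial identity. It therefore holds for all real $k\notin F\cup(-F)$.

Fix $q\in F$. All the other summands are smooth near $k=q$, so the $q$-th summand extends smoothly there. With $k=q+y$, that summand equals
$$-\frac{(2q\cdot y+|y|^2)\,(y\cdot S_qy)}{|y|^2}\cdot\frac{q\cdot k}{|q+k|^2}.$$
The last factor is smooth and nonzero near $y=0$. Hence
$$\ell(y)=(q\cdot y)(y\cdot S_qy)/|y|^2$$
extends smoothly to $y=0$. Since $\ell$ is homogeneous of degree one, it is linear. It vanishes on $q^\perp$ and at $y=q$, so it is zero. Thus $S_q=0$, which proves the claim.

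It follows that some real linear combination $M^{(N)}\in\mathfrak g$ of the $M_k$ has symbol $iS(q)$ for all $|q|\le N$. The symbols $M_k(q)$ are skew-Hermitian, so $e^{M^{(N)}}$ is an isometry of $H^s$. These isometries converge strongly to the required multiplier as $N\to\infty$. ∎

### Step 2: single transitions

For $r\ne\pm q$ and a complex-linear map $J:V_q\to V_r$, define
$$J_{r\leftarrow q}\,w=2\operatorname{Re}\big(J\hat w(q)\,e_r\big).$$
These operators are smoothing, so they are transport operators with $U=0$.

**Lemma 10.** *Let $q,r$ be nonparallel, let $\omega\in\mathbb C$, and let $Jb=\omega\,(r\cdot b)\,q\times r$. Then $J_{r\leftarrow q}\in\mathfrak g$.*

*Proof.* Let $n=q\times r/|q\times r|$, $k=r-q$ and $U=2n\cos(k\cdot x)\in X_k$.

Choose one representative from each pair of opposite frequencies, with $q$ and $r$ among those chosen. For each representative $l$ choose a real orthonormal basis of $l^\perp$. The components of the $\hat w(l)$ in these bases are complex coordinates $z_\alpha(w)$, $\alpha\in\mathbb N$. We arrange that
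$$z_1(w)=\frac{P_qr}{|P_qr|}\cdot\hat w(q),\qquad z_2(w)=n\cdot\hat w(r).$$
In these coordinates,
$$z_\beta(L_Uw)=\sum_\alpha\big(c_{\beta\alpha}z_\alpha(w)+c'_{\beta\alpha}\overline{z_\alpha(w)}\big),$$
with finitely many terms for each $\beta$. Since $n$ is orthogonal to $q$, $r$ and $k$, formula (4) gives
$$c_{21}=i|P_qr|,\qquad c_{12}=0.$$

For $\theta\in(\mathbb R/2\pi\mathbb Z)^{\mathbb N}$, let $O_\theta$ multiply each $z_\alpha$ by $e^{i\theta_\alpha}$. This map is an isometry of every $H^m$, and it is attainable by Proposition 9. Hence $O_{-\theta}L_UO_\theta\in\mathfrak g$, with the same constants in (3) as $L_U$. Its coefficients are $c_{\beta\alpha}e^{i(\theta_\alpha-\theta_\beta)}$ and $c'_{\beta\alpha}e^{-i(\theta_\alpha+\theta_\beta)}$.

For $\omega'\in\mathbb C$, integrate against Haar probability measure:
$$Aw=\int2\operatorname{Re}\big(\omega'e^{i(\theta_2-\theta_1)}\big)\,O_{-\theta}L_UO_\theta w\,d\theta .$$
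For $w\in H^\infty$, the integrand is a continuous function on a compact metrizable group, with values in any $H^m$. The Riemann sums belong to $\mathfrak g$ and satisfy (3) uniformly. So $A\in\mathfrak g$ by Lemma 7(c).

By orthogonality of characters, only the coefficients $\omega'c_{21}$ and $\overline{\omega'}c_{12}=0$ survive. Therefore
$$Aw=2\operatorname{Re}\big(i\omega'(r\cdot\hat w(q))\,n\,e_r\big),$$
and $\omega'$ is arbitrary. ∎

**Lemma 11.** *If $l\ne\pm q$, then every real-linear map $X_q\to X_l$, extended by zero on the other frequencies, belongs to $\mathfrak g$.*

*Proof.* If the pairs $\pm q,\pm r,\pm l$ are distinct, then
$$[J'_{l\leftarrow r},J_{r\leftarrow q}]=(J'J)_{l\leftarrow q}. \tag{12}$$

Suppose first that $q,l$ are nonparallel. Let $r$ be a lattice point outside their plane, so that $l\cdot(q\times r)\ne0$. Lemma 10 and (12) show that $J_{l\leftarrow q}\in\mathfrak g$ for every complex multiple $J$ of
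$$J^r:\ b\mapsto(r\cdot b)\,r\times l.$$

The maps $J^r$ span $\operatorname{Hom}_{\mathbb C}(V_q,V_l)$. Indeed, $J^r$ is polynomial in $r$, so a linear functional that annihilates it for all these lattice points does so for all $r\in\mathbb R^3$. Write $r=\alpha q+\beta l+\kappa n$, where $n=q\times l$. Then
$$J^rb=(\beta\,l\cdot b+\kappa\,n\cdot b)\,(\alpha\,q\times l+\kappa\,n\times l).$$
The coefficients of $\alpha\beta$, $\beta\kappa$, $\alpha\kappa$ and $\kappa^2$ form a basis of $\operatorname{Hom}_{\mathbb C}(V_q,V_l)$. So the functional is zero.

Thus $J_{l\leftarrow q}\in\mathfrak g$ for all $J$ when $q,l$ are nonparallel. If they are parallel, factor $J$ through $V_r$ with $r$ not parallel to $q$, and use (12). Finally, replacing $l$ by $-l$ gives the maps that are antilinear from $\hat w(q)$ to the coefficient at $l$. Every real-linear map is the sum of a linear and an antilinear one. ∎

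### Step 3: damping

Let $\varphi_1,\varphi_2,\dots$ be an orthonormal basis of $H^0$ in which each element lies in some $X_q$. Put
$$y_j(u)=\langle u,\varphi_j\rangle_0,\qquad D_{ij}u=y_j(u)\varphi_i,\qquad\Pi_N=\sum_{i\le N}D_{ii}.$$
A *finite matrix* is a finite real linear combination of the $D_{ij}$.

**Proposition 12.** *The identity belongs to $\mathfrak g$, so the contractions $u\mapsto e^{-t}u$ are attainable. Every finite matrix is attainable.*

*Proof.* By Lemma 11, $D_{ij}\in\mathfrak g$ whenever $\varphi_i$ and $\varphi_j$ lie in different spaces $X_q$. The identity $D_{ij}=[D_{il},D_{lj}]$, for distinct $i,j,l$, extends this to all $i\ne j$. Hence
$$D_{ii}-D_{jj}=[D_{ij},D_{ji}]\in\mathfrak g.$$
Each $D_{jj}$ is an orthogonal projection in every $H^m$, and $D_{jj}\to0$ strongly as $j\to\infty$. Lemma 7(c) gives $D_{ii}\in\mathfrak g$. So $\mathfrak g$ contains all finite matrices. By Lemma 7(c) again, it contains $I=\lim_N\Pi_N$.

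It follows that $\Pi_N=\lim_{t\to\infty}e^{-t(I-\Pi_N)}$ is attainable. Let $G$ be an invertible real $N\times N$ matrix. One of the matrices $G\oplus(\pm1)$ has positive determinant, so it is a product of exponentials of real matrices. Composing with $\Pi_N$ shows that $G\Pi_N\in\mathcal S$. Singular matrices are limits of invertible ones. ∎

## 5. Proofs of Theorems 1 and 2

**Proposition 13.** *Let $h\in\mathcal H$, let $K\subset H^s$ be compact, let $\Psi:K\to H^s$ be continuous, and let $\varepsilon>0$. There are $t\in(0,\varepsilon)$ and $f\in L^\infty(0,t;E)$ such that $\sup_K\|\Phi_t^{h+f}-\Psi\|_s<\varepsilon$.*

*Proof.* For a polynomial map $F:\mathbb R^N\to\mathbb R^M$, put
$$F^\sharp(u)=\sum_{i\le M}F_i(y_1(u),\dots,y_N(u))\,\varphi_i.$$
This operation respects composition. If $F$ is affine, then $F^\sharp\in\mathcal S$ by Propositions 6 and 12.

Next let $F(y)=(y,\ell(y)^2)$, with $\ell$ a linear form. For a large integer $\kappa$ take
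$$\zeta=(0,\cos\kappa x_1,\cos\kappa x_2),\qquad B(\zeta,\zeta)=(0,0,-\kappa\cos\kappa x_1\sin\kappa x_2).$$
The fields $\varphi_1,\dots,\varphi_N,\zeta,B(\zeta,\zeta)$ are linearly independent. Choose a finite matrix $G$ with
$$G\varphi_i=\varphi_i\ \ (i\le N),\qquad G\zeta=0,\qquad GB(\zeta,\zeta)=-\varphi_{N+1}.$$
The map $F_\delta u=\Pi_Nu+\delta^{-1/2}\ell(y(u))\zeta$ is also a finite matrix. By (7), uniformly on compact sets,
$$G\,\Phi_\delta^h(F_\delta u)\to\Pi_Nu+\ell(y(u))^2\varphi_{N+1}=F^\sharp(u).$$
So $F^\sharp\in\mathcal S$ by Lemma 5(b).

Since $4ab=(a+b)^2-(a-b)^2$, every polynomial map is a composition of affine maps and these squaring maps. Hence $F^\sharp\in\mathcal S$ for every polynomial map $F$.

Finally, $\Pi_M\Psi\to\Psi$ uniformly on $K$. The functions $y_j$ separate the points of $K$. By the Stone–Weierstrass theorem, each $y_i\circ\Psi$ is a uniform limit on $K$ of polynomials in finitely many $y_j$. Thus $\Psi$ is a uniform limit on $K$ of attainable maps. ∎

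**Proof of Theorem 2.** It remains to arrive at exactly time $T$ and to make the force smooth.

By Lemma 4 with $A=0$ and $g=0$, and by compactness of $\Psi(K)$, there are $\eta>0$ and $\tau_0\in(0,T)$ with the following property. If a solution with $f=0$ is within $\eta$ of a point of $\Psi(K)$ at some time in $[T-\tau_0,T]$, then it exists up to time $T$ and ends within $\varepsilon/2$ of that point.

By (F1) and (F2), there is also $\tau_1\in(0,\tau_0/2)$ such that every solution with $f=0$ that starts in the unit ball of $H^s$, at a time in $[0,T]$, exists for a further time $\tau_1$.

Starting from $K$, repeat the following cycle. Use Proposition 13, with target $0$ and the appropriate time shift of $h$, to bring the current compact set of states into the unit ball in time less than $\tau_1$. Then set $f=0$ for time $\tau_1$. Each cycle lasts between $\tau_1$ and $2\tau_1$, so some cycle ends at a time $t_1\in[T-\tau_0,T)$.

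Let $\Phi$ be the resulting solution map from time $0$ to time $t_1$. By (F2) and (F3), it is a homeomorphism from $K$ onto $\Phi(K)$. Apply Proposition 13 to $\Psi\circ\Phi^{-1}$ on $\Phi(K)$, with error less than $\eta$ and duration less than $T-t_1$. Then set $f=0$ until time $T$. The final error is at most $\varepsilon/2$.

By (F2) and compactness of $K$, we may replace the control by a sufficiently close $L^1$ approximation in $C_c^\infty((0,T);E)$. ∎

**Proof of Theorem 1.** (i) Set $f=0$ on a short interval $[0,t_0]$, with $0<t_0<T$. By (F4), the states at time $t_0$ lie in a compact set $K\subset H^3$. Theorem 2 on $[t_0,T]$, with $s=3$ and $\Psi=0$, gives one force such that $\|u(T)\|_3<\varepsilon$ for all the data.

For $t\ge T$ there is no force, and (F1) gives
$$\frac d{dt}\|u\|_3^2\le-2\nu\|u\|_3^2+2C\|u\|_3^3.$$
We may assume $\varepsilon\le\nu/(2C)$. Global existence and the stated decay follow.

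(ii) The closed ball of $H^\gamma$ is compact in $H^3$. Apply Theorem 2, with $s=3$ and $\Psi=0$, successively on $[0,1],[1,2],\dots$. At each integer time the set of states is again compact in $H^3$, by (F2). The resulting force is smooth, because it vanishes near each integer. Higher regularity persists by (F2). ∎

## 6. Proof of Theorem 3

In terms of the velocity, (2) reads
$$\partial_tu+B(u,u)=\nu\Delta u+A_vu,\qquad A_vu=\operatorname{curl}^{-1}P(v\cdot\nabla\operatorname{curl}u).$$
The curl is an isometry from $H^m$ onto $H^{m-1}$. Hence, for $v\in H^\infty$, we have $A_v\in\mathcal A$ and $\langle A_vu,u\rangle_1=0$. By (3), the extra term does not affect local existence, uniqueness or the continuation criterion.

Let $\Gamma$ be the group generated by the maps $e^{A_v}$ with $v\in\bigcup_kX_k$. It consists of orthogonal operators on $H^1$.

**Step 1: $\Gamma$ has no nonzero finite-dimensional invariant subspace in $H^1$.**

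Suppose that $Y$ is one. Take $0\ne u\in Y$ and put $\xi=\operatorname{curl}u$. Differentiating $e^{tA_v}u$ in $H^0$ at $t=0$ gives $A_vu\in Y$. Thus $P(v\cdot\nabla\xi)\in\operatorname{curl}Y$ for all $v\in\bigcup_kX_k$.

Choose $q$ with $\hat\xi(q)\ne0$. Choose $k\in\mathbb Z^3\setminus\{0\}$ such that $a:=P_kq\ne0$ and $P_k\hat\xi(q)\ne0$. The fields
$$\eta_j=P(e_{jk}\,a\cdot\nabla\xi),\qquad j\ge1,$$
lie in the complexification of $\operatorname{curl}Y$. Their Fourier coefficients are
$$\hat\eta_j(r)=i(a\cdot r)P_r\hat\xi(r-jk).$$
For each fixed $r$ these tend to zero as $j\to\infty$. Since the space is finite-dimensional, $\|\eta_j\|_0\to0$. But
$$\hat\eta_j(q+jk)\to i|a|^2P_k\hat\xi(q)\ne0,$$
a contradiction.

**Step 2: for every finite-rank orthogonal projection $\Pi$ on $H^1$, $\inf_{G\in\Gamma}\|\Pi G\Pi\|=0$.**

This is the classical criterion for weak mixing (see [9]); we include the argument. Suppose that $\|\Pi G\Pi\|\ge c>0$ for all $G\in\Gamma$. Then, in the Hilbert–Schmidt inner product,
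$$\langle G\Pi G^{-1},\Pi\rangle_{HS}=\|\Pi G\Pi\|_{HS}^2\ge c^2.$$
So the closed convex hull of $\{G\Pi G^{-1}:G\in\Gamma\}$ does not contain zero. Its unique element of least norm is a nonzero compact self-adjoint operator that commutes with $\Gamma$. An eigenspace for a nonzero eigenvalue then contradicts Step 1.

**Step 3: conclusion.**

Set $v=0$ on a short interval $[0,t_0]$, with $0<t_0<T$. By (F4), the velocities at time $t_0$ lie in a compact set $K\subset H^3$. Let $R'=\sup_K\|u\|_3$, and let $\Pi$ be the projection onto the frequencies $|q|\le N$. For $u\in K$ and $G\in\Gamma$,
$$\begin{aligned}
\|Gu\|_{1/2}&\le\|\Pi G\Pi u\|_1+\|(I-\Pi)u\|_1+N^{-1/2}\|Gu\|_1\\
&\le R'\big(\|\Pi G\Pi\|+N^{-2}+N^{-1/2}\big).
\end{aligned}$$
Choose $N$, and then $G=e^{A_{v_m}}\cdots e^{A_{v_1}}$ by Step 2, so that this is less than half of the smallness threshold in (F4).

Take $\chi\in C_c^\infty(0,1)$ with integral one, and put
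$$v(t)=\frac1\delta\sum_{j=1}^m\chi\Big(\frac{t-t_0}\delta-j+1\Big)v_j .$$
Apply Lemma 4 on each of the $m$ intervals, with $s=3$. For small $\delta$, all the solutions exist up to time $t_0+m\delta<T$. Moreover, as $\delta\to0$,
$$u(t_0+m\delta)\to Gu(t_0)\quad\text{in }H^3,$$
uniformly over the data. Fix $\delta$ so small that all these states are below the threshold in $H^{1/2}$. From then on $v=0$, and (F4) gives global existence. ∎
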